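\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Optimal error estimates in thin domains]{Optimal error estimates in thin domains with a rough oscillatory boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann Laplacian in the thin domain $\{x\in\omega,\ 0<x_{n+1}<\eps G(x,x/\delta)\}$, where $\omega\subset\R^n$ is a bounded Lipschitz domain and $G(x,y)$ is periodic and only lower semicontinuous in $y$. If $G$ is Lipschitz in $x$, or of bounded variation in $x$ when $n=1$, the resolvent differs from the homogenized one by $O(\eps+\delta)$ in operator norm. This rate is optimal, and we also obtain the optimal rate for H\"older dependence on $x$. In the plane we remove periodicity as well: every profile lying between two positive constants has a one-dimensional model with error $O(\eps)$. This yields a necessary and sufficient condition for homogenization.
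\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the rate at which the solutions of
\begin{equation}\label{OP}
\left\{\begin{gathered}
-\Delta w+w=f\quad\text{in }R,\\
\frac{\partial w}{\partial\nu}=0\quad\text{on }\partial R
\end{gathered}\right.
\end{equation}
approach those of a lower-dimensional problem when the domain
$$
R=\{(x,x_{n+1}):\ x\in\omega,\ 0<x_{n+1}<\eps\,G(x,x/\delta)\}
$$
collapses onto its base $\omega\subset\R^n$. The profile $G(x,y)$ is periodic in $y$ and satisfies $0<G_0\le G\le G_1$. Thus $\eps$ is the order of the thickness and of the amplitude of the oscillations, and $\delta$ is their period.

Without oscillations, the limit problem goes back to Hale and Raugel \cite{HR}. The resonant case, in which $\delta$ is proportional to $\eps$, was studied for purely periodic profiles in \cite{MP,ACPS}. Arrieta and Pereira \cite{AP} treated the locally periodic case. For $\omega=(0,1)$ and a piecewise $C^1$ function $G$, they proved that extensions of the rescaled solutions converge weakly in $H^1$ to the solution of
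\begin{equation}\label{APlimit}
-(r u')'+pu=\hat f\ \text{ in }(0,1),\qquad ru'=0\ \text{ at }x=0,1.
\end{equation}
Here $p(x)$ is the mean of $G(x,\cdot)$, and $r(x)$ comes from a problem in a cell which depends on $x$. Later convergence theorems allow a varying period \cite{AV1}, non-smooth periodic profiles \cite{AV2}, faster oscillations \cite{AP2}, thin cylinders \cite{Pe} and three-dimensional domains \cite{ANV}. For general profiles, a limit along subsequences is provided by $\Gamma$-convergence \cite{BFF}.

Less is known about the size of the error. For smooth, purely periodic geometries, estimates were obtained by Mel'nyk and Popov \cite{MP} and by Pereira and Silva \cite{PS1}. The latter paper gives the order $\eps^{1/2}$ in the energy norm, with a corrector, for $f=f(x)\in W^{2,\infty}(0,1)$. For locally periodic $C^1$ profiles, \cite{PS2} gives a corrector result without a rate. Asymptotic expansions for locally periodic elastic plates are found in \cite{ANC}.

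For oscillating coefficients in a fixed domain there is a developed theory of estimates in operator norm, see \cite{Su,Se1,Se2} and their references. There the order $\eps$ is usually derived from $H^2$ regularity of the limit problem. In Lipschitz domains, the estimate of Kenig, Lin and Shen \cite{KLS} loses a power of $|\log\eps|$.

\medskip
We prove that the solution $u$ of the homogenized problem satisfies
\begin{equation}\label{intro}
\|w-u\|_{L^2(R)}\le C(\eps+\delta)\|f\|_{L^2(R)}\qquad\text{for all }f\in L^2(R)
\end{equation}
whenever $G$ is Lipschitz in $x$. This holds in every dimension, for every bounded Lipschitz base and for every ratio $\eps/\delta$. In the variable $y$ we only assume lower semicontinuity, which makes the domain open. Jumps, cusps and infinitely many vertical slits are allowed, and they do not affect the constant.

For $n=1$, bounded variation in $x$ is enough. In particular the convergence in \cite{AP} takes place at the rate $\eps$, with no additional hypothesis. In the resonant case this rate is exact for every nonconstant periodic profile. For $n=1$ we can also dispense with periodicity: to an arbitrary profile we associate an equation of the form \eqref{APlimit} which approximates \eqref{OP} within $O(\eps)$.

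\medskip
Two difficulties have to be overcome. The cell moves with $x$, and for a rough profile its corrector is only controlled in a $C^{1/2}$ fashion in $x$, in the energy norm. Hence the usual two-scale expansion cannot be differentiated. In addition, $u$ need not belong to $H^2(\omega)$.

We glue together correctors of frozen cells and obtain an approximation whose error in the energy norm is of order $(\eps+\delta)^{1/2}$. The difference of the two resolvents is symmetric, so its norm is determined by the minimal energies, and in these that error appears squared. It remains to compute the energy of the approximation up to $O(\eps+\delta)$. The terms which seem too large turn out to be discrete divergences, with coefficients that are Lipschitz functions of the profile in the uniform norm.

Several ingredients come from earlier work. The vertical dilation of Section~\ref{cell} is the one used in \cite[Section 4]{AP}; we add a duality argument which doubles the exponent. Section~\ref{reg} adapts the translation method of Savar\'e \cite{Sa}. Interpolation of cell averages is used as in Griso \cite{Gri}. Lemma~\ref{null} is a discrete, variable-coefficient form of the known absence of a third-order term for real symmetric scalar operators, see \cite{BS}. Section~\ref{general} uses the idea of harmonic coordinates, for which see \cite{OZ}.

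\medskip
Section~\ref{PRE} contains the notation and the statements. Section~\ref{cell} studies the dependence of the cell problem on the profile, and Section~\ref{reg} the regularity of the limit solution. The locally periodic case is proved in Section~\ref{locper} and the case of a general planar profile in Section~\ref{general}. The Appendix shows that the rates are optimal.

\section{Notation, basic facts and main results}\label{PRE}

Let $\omega\subset\R^n$, $n\ge1$, be a bounded Lipschitz domain, and fix $0<G_0\le G_1$. The letter $C$ and the symbol $O(\cdot)$ refer to constants depending only on $\omega$, $G_0$ and $G_1$. Our hypothesis is
\begin{itemize}
\item[(H)] $G:\omega\times\R^n\to[G_0,G_1]$ is lower semicontinuous, and $\Z^n$-periodic in its second variable.
\end{itemize}
The dependence on the slow variable is measured by the lower semicontinuous function
$$
m_t(x)=\sup\{|G(x',y)-G(x'',y)|:\ x',x''\in\omega\cap B(x,t),\ y\in\R^n\},
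$$
where $B(x,t)$ is the open ball.

Put $G_\delta(x)=G(x,x/\delta)$. The change of variable $x_{n+1}=\eps z$ takes $R$ to
$$
\Omega=\{(x,z):\ x\in\omega,\ 0<z<G_\delta(x)\}.
$$
We write $\nabla_\eps=(\nabla_x,\eps^{-1}\partial_z)$ and
$$
a(\varphi,\zeta)=\int_\Omega\nabla_\eps\varphi\cdot\nabla_\eps\zeta+\varphi\zeta,\qquad \|\varphi\|_{H^1_\eps}^2=a(\varphi,\varphi).
$$
The inner product of $L^2(\Omega)$ is $(\cdot,\cdot)$, and a norm without subscript is an $L^2$ norm. Problem \eqref{OP} becomes
\begin{equation}\label{VFP}
w\in H^1(\Omega),\qquad a(w,\varphi)=(f,\varphi)\quad\forall\varphi\in H^1(\Omega).
\end{equation}
The rescaling multiplies all norms by the same factor, so the estimates below hold in $R$ as well. Functions on $\omega$ are regarded as functions on $\Omega$, and $\xi\in\R^n$ is identified with $(\xi,0)\in\R^{n+1}$.

We use no extension operator. Instead we set
$$
\bar\varphi(x)=\frac1{G_0}\int_0^{G_0}\varphi(x,z)\,dz,\qquad \hat f(x)=\int_0^{G_\delta(x)}f(x,z)\,dz .
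$$
If $\varphi\in H^1(\Omega)$, then $\bar\varphi\in H^1(\omega)$, $\|\nabla\bar\varphi\|\le C\|\nabla_\eps\varphi\|$, and for almost every $x$
\begin{equation}\label{vert}
\int_0^{G_\delta(x)}|\varphi-\bar\varphi|^2dz\le G_1^2\int_0^{G_\delta(x)}|\partial_z\varphi|^2dz .
\end{equation}

We now describe the cell problem. Let $\T^n=\R^n/\Z^n$, and let $\cG$ be the set of lower semicontinuous functions $g:\T^n\to[G_0,G_1]$, with the distance $|g-g'|_\infty=\sup|g-g'|$. Put
$$
Y(g)=\{(y,z)\in\T^n\times\R:\ 0<z<g(y)\},\qquad D=\Big(\nabla_y,\frac\delta\eps\,\partial_z\Big),\qquad \langle\varphi\rangle=\int_{\T^n}\bar\varphi\,dy .
$$
The analogue of \eqref{vert} and the Poincar\'e inequality in $\T^n$ give
\begin{equation}\label{poinc}
\|\varphi-\langle\varphi\rangle\|\le C\|\nabla_{y,z}\varphi\|\qquad\forall\varphi\in H^1(Y(g)).
\end{equation}
Hence there is a unique row vector $\chi(g)\in H^1(Y(g))^n$, with $\langle\chi(g)\rangle=0$, such that the matrix defined by $\sigma(g)\xi=\xi+D(\chi(g)\xi)$ satisfies
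\begin{equation}\label{AUX}
\int_{Y(g)}\sigma(g)\xi\cdot D\varphi=0\qquad\forall\varphi\in H^1(Y(g)),\ \xi\in\R^n.
\end{equation}
Let $A(g)=\int_{Y(g)}\sigma(g)^T\sigma(g)$. For $\xi,\xi'\in\R^n$ we have
\begin{equation}\label{defA}
\xi'\cdot A(g)\xi=\int_{Y(g)}\xi'\cdot\sigma(g)\xi,\qquad
\xi\cdot A(g)\xi=\min_{\varphi\in H^1(Y(g))}\int_{Y(g)}|\xi+D\varphi|^2 .
\end{equation}
Taking $\varphi=0$ gives $A(g)\le G_1I$, and keeping only the part $z<G_0$ of the integral gives $A(g)\ge G_0I$.

The homogenized coefficients are
$$
A(x)=A(G(x,\cdot)),\qquad p(x)=\int_{\T^n}G(x,y)\,dy.
$$
The matrix $A$ depends on $\eps$ and $\delta$ only through $\eps/\delta$. It is measurable in $x$. Indeed, if $x_j\to x$, every compact subset of $Y(G(x,\cdot))$ lies in $Y(G(x_j,\cdot))$ for large $j$, so weak compactness of the minimizers shows that $\xi\cdot A(x)\xi$ is lower semicontinuous. The homogenized problem is to find $u\in H^1(\omega)$ with
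\begin{equation}\label{LIM}
a_0(u,\zeta):=\int_\omega A\nabla u\cdot\nabla\zeta+p\,u\zeta=\int_\omega\hat f\zeta\qquad\forall\zeta\in H^1(\omega).
\end{equation}

\begin{theorem}\label{main}
There are $C,h_0>0$ and $q\in[1,\infty)$, depending only on $\omega,G_0,G_1$, with $q=1$ if $n=1$, for which the following holds. Assume {\rm(H)}, let $h=\eps+\delta\le h_0$, and put
$$
\tau=h+\|m_{Ch}\|_{L^q(\omega)}.
$$
Then, for every $f\in L^2(\Omega)$, the solutions of \eqref{VFP} and \eqref{LIM} satisfy
\begin{equation}\label{mainest}
\|w-u\|_{L^2(\Omega)}\le C\tau\|f\|,\qquad \|w-v\|_{H^1_\eps}\le C\tau^{1/2}\|f\|,
\end{equation}
where $v$ is the first-order approximation \eqref{defv}.

Moreover, let $\lambda_j(R)$ be the min-max values of the Neumann Laplacian in $R$, and $\lambda_j$ the Neumann eigenvalues of $-p^{-1}\operatorname{div}(A\nabla\,\cdot)$ in $\omega$. Then
\begin{equation}\label{eig}
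\sup_{j\ge1}\Big|\frac1{1+\lambda_j(R)}-\frac1{1+\lambda_j}\Big|\le C\tau .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Regard $x\mapsto G(x,\cdot)$ as a map from $\omega$ to $\cG$.
\begin{itemize}
\item[i)] If it is H\"older continuous with exponent $\theta\in(0,1]$ and constant $M$, then $\tau\le h+CMh^\theta$.
\item[ii)] If $n=1$ and it has total variation $M$, then $\tau\le C(1+M)h$.
\item[iii)] If it is continuous at almost every point, then $\tau\to0$ as $h\to0$.
\end{itemize}
\end{corollary}

\begin{proof}
Part i) is immediate, and iii) follows by dominated convergence. For ii), let $\mathcal V$ be the variation function, extended by constants to $\R$. Then $m_t(x)\le\mathcal V(x+t)-\mathcal V(x-t)$, so $\|m_t\|_{L^1}\le2tM$.
\end{proof}

\begin{remark}
The profiles of \cite[Theorem 2.3]{AP}, given their lower limits at the jump points, fall under ii). If their period is $L$, we rescale $y$ and take $\delta=L\eps$. The auxiliary function $X$ of that paper is then $-L\chi$, and $A$ is the coefficient $r$ of \eqref{APlimit}.
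\end{remark}

For the second result, let $\omega=(0,1)$ and $\eps\le1$. In the definitions of $\Omega$ and $\hat f$, replace $G_\delta$ by an \emph{arbitrary} lower semicontinuous function $g_\eps:(0,1)\to[G_0,G_1]$. Let $\Psi\in H^1(\Omega)$ be the potential of a unit current through $\Omega$, defined up to a constant by
\begin{equation}\label{Psi}
\int_\Omega\nabla_\eps\Psi\cdot\nabla_\eps\varphi=\bar\varphi(1)-\bar\varphi(0)\qquad\forall\varphi\in H^1(\Omega).
\end{equation}
Divide $(0,1)$ into $\lceil1/\eps\rceil$ equal intervals $J$, and define a step function $r_\eps$ by
\begin{equation}\label{reps}
\frac1{r_\eps}=\frac1{|J|}\int_J\varrho\,dx\ \text{ on }J,\qquad \varrho(x)=\int_0^{g_\eps(x)}|\nabla_\eps\Psi|^2dz .
\end{equation}
We denote by $u[r,p]$ the weak solution of \eqref{APlimit}.

\begin{theorem}\label{main2}
With $C$ depending only on $G_0$ and $G_1$, we have $C^{-1}\le r_\eps\le G_1$, and for every $f\in L^2(\Omega)$ the function $u=u[r_\eps,g_\eps]$ satisfies
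\begin{equation}\label{est2}
\|w-u\|_{L^2(\Omega)}+\|\nabla_\eps w-r_\eps u'\,\nabla_\eps\Psi\|_{L^2(\Omega)}\le C\eps\|f\|.
\end{equation}
Furthermore, let $r,p$ be measurable and bounded between positive constants. Then
$$
\lim_{\eps\to0}\ \sup_{\|f\|\le1}\|w-u[r,p]\|_{L^2(\Omega)}=0
$$
if and only if $g_\eps\rightharpoonup p$ and $1/r_\eps\rightharpoonup1/r$ weakly$^*$ in $L^\infty(0,1)$.
\end{theorem}

\begin{remark}
The optimality proved in the Appendix concerns the $L^2$ rates. We do not claim that the exponent $1/2$ in \eqref{mainest} is optimal, and we have no analogue of Theorem~\ref{main2} for $n\ge2$.
\end{remark}

It suffices to prove Theorem~\ref{main} when $\eps\le\delta$. If $\delta<\eps$, let $N=\lceil\eps/\delta\rceil$, and replace $\delta$ by $N\delta\in[\eps,h]$ and $G(x,y)$ by $G(x,Ny)$. By uniqueness, the new corrector is $N^{-1}\Z^n$-periodic, and so it equals $N^{-1}\chi(Ny,z)$. Hence $\Omega$, $A$, $p$ and $m_t$ do not change. The function $v$ is constructed after this replacement.

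In Sections~\ref{cell}--\ref{locper} we therefore assume $\eps\le\delta$. Then $|\nabla_{y,z}\varphi|\le|D\varphi|$, and $\|\chi(g)\|_{H^1(Y(g))}\le C$ for all $g\in\cG$.

\section{Dependence of the cell problem on the profile}\label{cell}

Fix $g\in\cG$ and $\lambda\in[G_0/G_1,1]$. Write $Y=Y(g)$ and $\Lambda=Y\setminus Y(\lambda g)$. For $\varphi$ defined in $Y$, the function $\varphi_\lambda(y,z)=\varphi(y,\lambda z)$ is defined in $Y(g/\lambda)\supset Y$. If $\varphi,\partial_z\varphi\in L^2(Y)$, then
\begin{equation}\label{dil}
\begin{gathered}
\|\varphi_\lambda-\varphi\|_{L^2(Y)}\le C(1-\lambda)\|\partial_z\varphi\|,\\
\|\varphi\|^2_{L^2(\Lambda)}\le C(1-\lambda)\big(\|\varphi\|^2+\|\partial_z\varphi\|^2\big).
\end{gathered}
\end{equation}
The first bound is Minkowski's inequality for $\varphi-\varphi_\lambda=\int_\lambda^1z\,(\partial_z\varphi)(y,sz)\,ds$. The second is the embedding $H^1\subset L^\infty$ on each vertical segment.

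\begin{lemma}\label{stretch}
Let $F:Y\to\R^n$ and $F_0:Y\to\R$ satisfy $\|F\|+\|\partial_zF\|+\|F_0\|\le1$. Let $Z\in H^1(Y)$ solve
$$
\int_YDZ\cdot D\varphi=\ell(\varphi):=\int_YF\cdot\nabla_y\varphi+F_0\,(\varphi-\langle\varphi\rangle)\qquad\forall\varphi\in H^1(Y).
$$
Then $\|D(Z_\lambda-Z)\|_{L^2(Y)}^2+\|DZ\|^2_{L^2(\Lambda)}\le C(1-\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{poinc}, $Z$ exists and $\|DZ\|\le C$. A change of variable gives
$$
\int_Y|DZ_\lambda|^2\le\frac1\lambda\int_{Y\setminus\Lambda}|DZ|^2\le\int_Y|DZ|^2-\int_\Lambda|DZ|^2+C(1-\lambda).
$$
By the equation, $\int_Y|D(Z_\lambda-Z)|^2=\int_Y|DZ_\lambda|^2-\int_Y|DZ|^2-2\ell(Z_\lambda-Z)$. So the quantity to be estimated is at most $C(1-\lambda)+2|\ell(Z_\lambda-Z)|$. Now
$$
\int_YF\cdot\nabla_y(Z_\lambda-Z)=\int_Y(F-F_\lambda)\cdot\nabla_yZ_\lambda+\frac{1-\lambda}{\lambda}\int_{Y\setminus\Lambda}F\cdot\nabla_yZ-\int_\Lambda F\cdot\nabla_yZ .
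$$
Applying \eqref{dil} to $F$ and to $Z$, we get
$$
|\ell(Z_\lambda-Z)|\le C(1-\lambda)+C(1-\lambda)^{1/2}\|DZ\|_{L^2(\Lambda)}.
$$
Young's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{pert}
Let $g,g'\in\cG$ with $g\le g'\le g+\eta$, and denote by a prime the objects associated with $g'$. Then
\begin{gather}
|A'-A|+\int_Y|\sigma'-\sigma|^2+\int_{Y'\setminus Y}\big(1+|\sigma'|^2+|\chi'|^2\big)\le C\eta,\label{p1}\\
\|\chi'-\chi\|_{L^2(Y)}\le C\eta,\label{p2}\\
\Big|\int_Y(\sigma'-\sigma)^TF\Big|\le C\eta\,\big(\|F\|+\|\partial_zF\|\big)\qquad\text{for }F:Y\to\R^n.\label{p3}
\end{gather}
\end{proposition}

\begin{proof}
Let $\lambda=\inf g/g'$. Then $1-\lambda\le\eta/G_0$, $Y'\subset Y(g/\lambda)$ and $Y(\lambda g')\subset Y$. Fix a unit vector $\xi$. The competitor $\chi_\lambda\xi$ in \eqref{defA} gives $A'\le\lambda^{-1}A$. On the other hand, $\zeta=(\chi'-\chi)\xi$ belongs to $H^1(Y)$ and $D\zeta=(\sigma'-\sigma)\xi$, so \eqref{AUX} gives
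$$
\xi\cdot(A'-A)\xi=\int_Y|(\sigma'-\sigma)\xi|^2+\int_{Y'\setminus Y}|\sigma'\xi|^2 .
$$
Together with \eqref{dil} for $\chi'$ in $Y'$, this proves \eqref{p1}.

Next take $\ell$ and $Z$ as in Lemma~\ref{stretch}. The function $Z_\lambda$ is admissible in \eqref{AUX} both for $g$ and for $g'$. Therefore
$$
\ell(\zeta)=\int_YDZ\cdot(\sigma'-\sigma)\xi=\int_YD(Z-Z_\lambda)\cdot(\sigma'-\sigma)\xi-\int_{Y'\setminus Y}DZ_\lambda\cdot\sigma'\xi .
$$
We have $\|DZ_\lambda\|^2_{L^2(Y'\setminus Y)}\le\lambda^{-1}\|DZ\|^2_{L^2(\Lambda)}$. By Lemma~\ref{stretch} and \eqref{p1}, each of the four factors on the right has norm $O(\eta^{1/2})$. Hence $|\ell(\zeta)|\le C\eta$. Since $\langle\zeta\rangle=0$, the choice $F=0$ gives \eqref{p2}. The choice $F_0=0$ gives \eqref{p3}.
\end{proof}

From now on $\sigma(g)$ is extended by zero outside $Y(g)$.

\begin{corollary}\label{lip}
For all $g,g'\in\cG$,
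$$
|A(g)-A(g')|+\|\sigma(g)-\sigma(g')\|^2\le C|g-g'|_\infty .
$$
Let $H(g)=P(y)+b(y)\chi(g)$, where $P$ is an $n\times n$ matrix and $b$ is a column vector in $\R^n$, both measurable and bounded by $C$. Then $g\mapsto\int_{Y(g)}\sigma(g)^TH(g)$ is bounded and Lipschitz on $\cG$, with constants $C$.
\end{corollary}

\begin{proof}
Passing through $\min(g,g')\in\cG$, we may assume $g\le g'$. The first assertion is then \eqref{p1}. For the second, the difference of the two integrals is
$$
\int_{Y'\setminus Y}\sigma'^TH'+\int_Y\sigma'^T(H'-H)+\int_Y(\sigma'-\sigma)^TH.
$$
These terms are bounded by \eqref{p1}, \eqref{p2} and \eqref{p3}, respectively.
\end{proof}

\section{A regularity result for the limit problem}\label{reg}

We shall use the Meyers estimate for the Neumann problem in a bounded Lipschitz domain \cite{Gro}. It states that, for all $s>2$ sufficiently close to $2$, the operator associated with $a_0$ is an isomorphism from $W^{1,s}(\omega)$ onto $(W^{1,s'}(\omega))^*$. The range of $s$ and the norm of the inverse depend only on $\omega$ and on the bounds $G_0,G_1$ for $A$ and $p$.

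If $n\ge2$, we fix such an $s$ with $\frac12-\frac1s<\frac1n$. Then $H^1(\omega)\subset L^s(\omega)$ and
\begin{equation}\label{meyers}
\|u\|_{W^{1,s}(\omega)}\le C\|f\|.
\end{equation}
If $n=1$, both facts hold with $s=\infty$, because $(Au')'=pu-\hat f$. The exponent $q$ of Theorem~\ref{main} is defined by $\frac1q+\frac2s=1$.

The next lemma takes the place of $H^2$ regularity. We put $\omega_t=\{x\in\omega:\operatorname{dist}(x,\partial\omega)>t\}$.

\begin{lemma}\label{savare}
There are $M_1\ge1$ and $t_0>0$, depending only on $\omega$, such that for $0<t\le t_0$ and $\eta\in\R^n$ with $|\eta|\le t$,
$$
\int_{\omega\setminus\omega_t}|\nabla u|^2+\int_{\omega\cap(\omega-\eta)}|\nabla u(x+\eta)-\nabla u(x)|^2dx\le C\Big(t\|f\|^2+\int_\omega m_{M_1t}|\nabla u|^2\Big).
$$
\end{lemma}

\begin{proof}
By the uniform cone property, there are $r,t_0,M_0>0$ and a finite cover of $\overline\omega$ by balls $B(x_0,r)$, each with a unit vector $\nu$, such that
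\begin{equation}\label{cone}
B(x+M_0t\nu,2t)\subset\omega\qquad\text{for }x\in\omega\cap B(x_0,3r),\ 0<t\le t_0.
\end{equation}
Put $M_1=M_0+2$, and denote by $\mathcal D$ the expression in parentheses in the statement. It suffices to estimate the two integrals over one ball $B(x_0,r)$.

Choose $\vartheta\in C_0^\infty(B(x_0,3r))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $B(x_0,2r)$. Set
$$
\Phi_\eta(x)=x+\vartheta(x)(M_0t\nu+\eta).
$$
After decreasing $t_0$, we have $M_1t_0<r$, and $\Phi_\eta$ is a diffeomorphism of $\R^n$ with derivative $I+O(t)$. By \eqref{cone}, the segment from $x\in\omega$ to $\Phi_\eta(x)$ lies in $\omega$. So $u^\eta=u\circ\Phi_\eta$ belongs to $H^1(\omega)$, and $\|u^\eta-u\|\le Ct\|\nabla u\|$.

Corollary~\ref{lip} gives $|A(x)-A(\Phi_\eta(x))|\le Cm_{M_1t}(\Phi_\eta(x))$. Changing variables, we find
$$
\int_\omega A\nabla u^\eta\cdot\nabla u^\eta\le\int_{\Phi_\eta(\omega)}A\nabla u\cdot\nabla u+C\mathcal D .
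$$
By \eqref{LIM},
\begin{multline*}
\int_\omega A\nabla(u^\eta-u)\cdot\nabla(u^\eta-u)\\
=\int_\omega A\nabla u^\eta\cdot\nabla u^\eta-\int_\omega A\nabla u\cdot\nabla u-2\int_\omega(\hat f-pu)(u^\eta-u).
\end{multline*}
Consequently
\begin{equation}\label{sav}
\int_\omega|\nabla(u^\eta-u)|^2+\int_{\omega\setminus\Phi_\eta(\omega)}|\nabla u|^2\le C\mathcal D .
\end{equation}
By \eqref{cone}, $B(x_0,r)\cap\Phi_0(\omega)\subset\omega_t$. This bounds the first integral in the statement. If $x\in B(x_0,r)$ and $x,x+\eta\in\omega$, then
$$
\nabla u(x+\eta)-\nabla u(x)=\nabla(u^\eta-u)(x)-\nabla(u^0-u)(x+\eta),
$$
so \eqref{sav} bounds the second as well.
\end{proof}

\section{The locally periodic case}\label{locper}

In this section we prove Theorem~\ref{main}. Put $t=20\sqrt n\,\delta$, which is at most $t_0$ if $h_0$ is small, and $m=m_{M_1t}$. All errors will be compared with
$$
\E=\delta\|f\|^2+\int_\omega m\,\big(|\nabla u|^2+u^2\big).
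$$
By \eqref{meyers} and H\"older's inequality,
\begin{equation}\label{Etau}
\E\le C\tau\|f\|^2 .
\end{equation}

\subsection{The first-order approximation}
For $k\in\Z^n$ let
$$
Q_k=\delta\big(k+(0,1)^n\big),\qquad Q_k^*=\delta\big(k+(-4,4)^n\big).
$$
Let $V=\{0,1\}^n$, and write $k'\sim k$ if $\max_i|k_i'-k_i|\le2$. We use the sets of indices
\begin{gather*}
K=\{k:Q_k^*\subset\omega\},\qquad K^\circ=\{k:k+V\subset K\},\\
\partial K=\{k\in K:\ k'\notin K\text{ for some }k'\sim k\}.
\end{gather*}
Let $\omega^\circ$ be the union of the cubes $\overline{Q_k}$, $k\in K^\circ$, and let $\Omega^\circ$ be the part of $\Omega$ above it. The strip $\omega\setminus\omega_t$ contains $\omega\setminus\omega^\circ$ and every $Q_k^*$ with $k\in\partial K$.

Let $\phi(y)=\prod_i(1-|y_i|)_+$ and $\phi_k(x)=\phi(x/\delta-k)$. On $Q_k$ we use the variable $y=x/\delta-k\in(0,1)^n$. The only functions $\phi_{k'}$ which do not vanish there are
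$$
\phi_{k+\alpha}=\psi_\alpha(y):=\phi(y-\alpha),\qquad\alpha\in V,
$$
and their sum is $1$. In integrals over a cell we identify $\T^n$ with $(0,1)^n$.

We freeze the profile from above and from below. For $k\in K$ put
\begin{gather*}
\mu_k=\sup_{x,x'\in Q_k^*}|G(x,\cdot)-G(x',\cdot)|_\infty,\\
g_k=\sup\{G(x,\cdot):\phi_k(x)>0\},\qquad\gamma_k=\max\{G_0,g_k-\mu_k\}.
\end{gather*}
Both $g_k$ and $\gamma_k$ belong to $\cG$. For $x\in Q_k^*$ and $k'\in K$ with $k'\sim k$,
\begin{equation}\label{sandwich}
\begin{gathered}
\gamma_k\le G(x,\cdot)\le\gamma_k+2\mu_k,\qquad \gamma_k\le g_{k'}\le\gamma_k+2\mu_k,\\
|\gamma_k-\gamma_{k'}|_\infty\le2(\mu_k+\mu_{k'}),\qquad \mu_{k'}\le m(x).
\end{gathered}
\end{equation}

For a sequence $(c_k)$ write $d_ic_k=c_{k+e_i}-c_k$ and $d_i^*c_k=c_{k-e_i}-c_k$. Let $u_k$ be the mean of $u$ on $Q_k$, and let
$$
\xi_k=\delta^{-1}(d_1u_k,\dots,d_nu_k),
$$
whenever the cubes involved lie in $\omega$. We define
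\begin{equation}\label{defv}
U=u+\sum_{k\in K}\phi_k(u_k-u),\qquad v=U+\delta\sum_{k\in K}\phi_k(x)\,\chi(g_k)\Big(\frac x\delta,z\Big)\xi_k .
\end{equation}
Since $G_\delta(x)\le g_k(x/\delta)$ wherever $\phi_k(x)>0$, we have $v\in H^1(\Omega)$.

For $k\in K$, let $(\nabla u)_k$ be the mean of $\nabla u$ on $Q_k^*$, and set
$$
N_k=\delta^{-n}\int_{Q_k^*}|\nabla u|^2,\qquad E_k=\delta^{-n}\int_{Q_k^*}|\nabla u-(\nabla u)_k|^2+m|\nabla u|^2 .
$$
If $k'\sim k$, the $i$th component of $\xi_{k'}$ is an average of $\partial_iu$ over $Q_k^*$ with a weight bounded by $\delta^{-n}$. Hence, for $k',k''\sim k$ with $k''\in K$,
\begin{equation}\label{loc}
\begin{gathered}
|\xi_{k'}|^2\le CN_k,\\
|\xi_{k'}-\xi_k|^2+\mu_{k''}|\xi_{k'}|^2+\delta^{-n}\int_{Q_k^*}|\nabla u-\xi_{k'}|^2\le CE_k .
\end{gathered}
\end{equation}
By Jensen's inequality,
$$
\int_{Q_k^*}|\nabla u-(\nabla u)_k|^2\le\frac1{|Q_k^*|}\int_{|\eta|\le t}\int_{Q_k^*\cap(Q_k^*-\eta)}|\nabla u(x+\eta)-\nabla u(x)|^2dx\,d\eta .
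$$
The cubes $Q_k^*$ have bounded overlap, so Lemma~\ref{savare} gives
\begin{equation}\label{sum}
\delta^n\sum_{k\in K}E_k+\delta^n\sum_{k\in\partial K}N_k+\int_{\omega\setminus\omega^\circ}|\nabla u|^2\le C\E .
\end{equation}

Only indices $k\in\partial K$ contribute to \eqref{defv} outside $\omega^\circ$. The Poincar\'e inequality in the cubes $Q_k^*$, together with \eqref{loc} and \eqref{sum}, therefore yields
\begin{gather}
\|U-u\|+\|v-U\|\le C\delta\|f\|,\label{L2}\\
\int_{\omega\setminus\omega^\circ}|\nabla U|^2+\int_{\Omega\setminus\Omega^\circ}|\nabla_\eps v|^2\le C\E.\label{strip}
\end{gather}

Now let $k\in K^\circ$. On $Q_k$ we have $U=\sum_\alpha\psi_\alpha u_{k+\alpha}$, and so
\begin{equation}\label{gradU}
\nabla U=\sum_{\alpha\in V}P_\alpha(y)\xi_{k+\alpha},\qquad\sum_{\alpha\in V}P_\alpha=I,
\end{equation}
where $P_\alpha$ is the diagonal matrix with entries $-(1-\alpha_i)\partial_i\psi_\alpha$. In particular $|\nabla U-\xi_k|^2\le CE_k$ on $Q_k$. With \eqref{loc}--\eqref{strip} this gives
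\begin{equation}\label{Uu}
a_0(U-u,U-u)\le C\E .
\end{equation}

Let $W_k$ be the part of $\Omega$ above $Q_k$, in the variables $(y,z)$. Up to null sets, $Y(\gamma_k)\subset W_k\subset Y(g_{k+\alpha})$ for every $\alpha\in V$. In $W_k$ we have $\nabla_\eps v=\Sigma+\rho$, where
\begin{gather*}
\Sigma=\sum_\alpha\psi_\alpha\,\sigma(g_{k+\alpha})\xi_{k+\alpha},\qquad \rho=\sum_\alpha H_\alpha(g_{k+\alpha})\xi_{k+\alpha},\\
H_\alpha(g)=P_\alpha-\psi_\alpha I+(\nabla\psi_\alpha)\chi(g).
\end{gather*}
Note that $\sum_\alpha H_\alpha(g)=0$. By \eqref{p2} and \eqref{sandwich},
\begin{equation}\label{rho1}
\Big\|\rho-\sum_\alpha H_\alpha(\gamma_k)(\xi_{k+\alpha}-\xi_k)\Big\|_{L^2(Y(\gamma_k))}\le C\mu_k\max_\alpha|\xi_{k+\alpha}| .
\end{equation}
Using also \eqref{p1} in $W_k\setminus Y(\gamma_k)$, and then \eqref{loc}, we get
\begin{equation}\label{rho2}
\|\rho\|^2_{L^2(W_k)}\le CE_k .
\end{equation}

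Finally, put $S_k=\sigma(\gamma_k)\xi_k$ for $k\in K$. Corollary~\ref{lip}, \eqref{sandwich} and \eqref{loc} show that, for $k,k'\in K$ with $k'\sim k$,
\begin{equation}\label{Sk}
\|\sigma(g_{k'})\xi_{k'}-S_k\|^2+\|S_{k'}-S_k\|^2+|A(\gamma_{k'})\xi_{k'}-A(\gamma_k)\xi_k|^2\le CE_k .
\end{equation}
In particular $\|\Sigma-S_k\|_{L^2(W_k)}^2\le CE_k$ for $k\in K^\circ$.

\subsection{The estimate in the energy norm}

\begin{lemma}\label{mass}
For $\zeta\in W^{1,1}(\omega)$,
$$
\Big|\int_\omega(G_\delta-p)\zeta\Big|\le C\delta\|\zeta\|_{W^{1,1}(\omega)}+C\int_\omega m|\zeta|.
$$
\end{lemma}

\begin{proof}
On $Q_k$, $k\in K^\circ$, the function $G_\delta-p$ differs by at most $2m$ from $\gamma_k(x/\delta)-\int_{\T^n}\gamma_k$. The latter is bounded and has mean zero on $Q_k$, so the $L^1$ Poincar\'e inequality applies. On the rest of $\omega$ we use the bound $\int_{\omega\setminus\omega_t}|\zeta|\le Ct\|\zeta\|_{W^{1,1}}$, valid in Lipschitz domains.
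\end{proof}

\begin{lemma}\label{flux}
For $\varphi\in H^1(\Omega)$,
$$
\Big|\int_\Omega\nabla_\eps v\cdot\nabla_\eps\varphi-\int_\omega A\nabla u\cdot\nabla\bar\varphi\Big|\le C\E^{1/2}\|\nabla_\eps\varphi\| .
$$
\end{lemma}

\begin{proof}
In integrals over $\Omega$, functions on the cell are evaluated at $(x/\delta,z)$. We use \eqref{loc}, \eqref{rho2}, \eqref{Sk} and Corollary~\ref{lip} above $\omega^\circ$, and \eqref{strip} elsewhere. By \eqref{sum}, this gives
$$
\Big\|\nabla_\eps v-\sum_{k\in K}\phi_kS_k\Big\|^2_{L^2(\Omega)}+\Big\|A\nabla u-\sum_{k\in K}\phi_kA(\gamma_k)\xi_k\Big\|^2_{L^2(\omega)}\le C\E .
$$
It is therefore enough to estimate
$$
\mathcal I=\sum_{k\in K}\int_\Omega\phi_k\,b_k\cdot\nabla_\eps\varphi,\qquad b_k=S_k-G_0^{-1}\mathbf 1_{\{0<z<G_0\}}A(\gamma_k)\xi_k .
$$
The field $b_k$ vanishes outside $Y(\gamma_k)$. By \eqref{AUX} and \eqref{defA},
\begin{equation}\label{bk}
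\int_{Y(\gamma_k)}b_k\cdot D\zeta=0\quad\forall\zeta\in H^1(Y(\gamma_k)),\qquad\int_{Y(\gamma_k)}b_k\cdot e_i=0\quad(1\le i\le n).
\end{equation}
Also $\|b_k\|^2\le CN_k$, and $\|b_{k'}-b_k\|^2\le CE_k$ for $k'\sim k$ in $K$.

Since $\gamma_k(x/\delta)\le G_\delta(x)$ on $Q_k^*$, the function $\zeta(y,z)=\sum_{j\in\Z^n}(\phi_k\varphi)(\delta(y+j),z)$ belongs to $H^1(Y(\gamma_k))$. Inserting it in \eqref{bk} gives $\int_\Omega b_k\cdot\nabla_\eps(\phi_k\varphi)=0$.

For $Q_k\subset\omega$, let $\varphi_k$ be the mean of $\bar\varphi$ on $Q_k$, and let $\varphi^\sharp=\varphi_k$ above $Q_k$. Then $\mathcal I=-\mathcal I_1-\mathcal I_2$, with
$$
\mathcal I_1=\int_\Omega(\varphi-\varphi^\sharp)\sum_{k\in K}b_k\cdot\nabla\phi_k,\qquad
\mathcal I_2=\delta^{n-1}\sum_{k\in K}\int_{Y(\gamma_k)}b_k\cdot\nabla_y\Big(\sum_\alpha\varphi_{k-\alpha}\psi_\alpha\Big).
$$

By \eqref{vert}, the Poincar\'e inequality and $\eps\le\delta$, we have $\|\varphi-\varphi^\sharp\|\le C\delta\|\nabla_\eps\varphi\|$ on the set where $\varphi^\sharp$ is defined. Above $Q_k$, $k\in K^\circ$, the sum in $\mathcal I_1$ equals $\delta^{-1}\sum_\alpha(b_{k+\alpha}-b_k)\cdot\nabla\psi_\alpha$. Above the other cubes it involves only indices in $\partial K$. By \eqref{sum}, its norm is at most $C\delta^{-1}\E^{1/2}$. This bounds $\mathcal I_1$.

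For $\mathcal I_2$ we expand
$$
\sum_\alpha\varphi_{k-\alpha}\psi_\alpha(y)=\prod_{i=1}^n(1+y_id_i^*)\varphi_k=\sum_{J\subset\{1,\dots,n\}}y^J\,d_J^*\varphi_k,
$$
where $y^J=\prod_{i\in J}y_i$ and $d_J^*=\prod_{i\in J}d_i^*$. Put $c_k^J=\int b_k\cdot\nabla y^J$ for $k\in K$, and $c_k^J=0$ otherwise. By \eqref{bk}, $c^J=0$ if $J$ has at most one element. For any other $J$, choose $i\in J$ and sum by parts:
$$
\delta^{n-1}\sum_kc_k^J\,d_J^*\varphi_k=\delta^{n-1}\sum_k(d_ic_k^J)\,d^*_{J\setminus\{i\}}\varphi_k .
$$
The last sum runs over the $k$ for which $k$ or $k+e_i$ lies in $K$. By \eqref{sum}, $\delta^n\sum|d_ic_k^J|^2\le C\E$. Since $J\setminus\{i\}$ is not empty, $\delta^{n-2}\sum|d^*_{J\setminus\{i\}}\varphi_k|^2\le C\|\nabla\bar\varphi\|^2$. The Cauchy--Schwarz inequality now bounds $\mathcal I_2$.
\end{proof}

\begin{proposition}\label{H1}
We have $\|w-v\|_{H^1_\eps}^2\le C\E$.
\end{proposition}

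\begin{proof}
Let $\|\varphi\|_{H^1_\eps}=1$. By \eqref{vert}, \eqref{L2} and Lemma~\ref{mass} with $\zeta=u\bar\varphi$,
$$
\int_\Omega(v-f)\varphi=\int_\omega(G_\delta u-\hat f)\bar\varphi+O(\delta\|f\|)=\int_\omega(pu-\hat f)\bar\varphi+O(\E^{1/2}).
$$
Adding Lemma~\ref{flux} and using \eqref{VFP} and \eqref{LIM}, we obtain $a(v-w,\varphi)=O(\E^{1/2})$.
\end{proof}

\subsection{The energy of the approximation}
The Cauchy--Schwarz inequality bounds the sum in the next lemma only by $C\E^{1/2}\|f\|$. The improvement comes from the fact that $\xi$ is a discrete gradient.

\begin{lemma}\label{null}
Let $B:\cG\to\R^{n\times n}$ be bounded and Lipschitz with constants $C$, and let $\alpha\in V$. Then
$$
\delta^n\sum_{k\in K^\circ}\xi_k\cdot B(\gamma_k)(\xi_{k+\alpha}-\xi_k)=O(\E).
$$
\end{lemma}

\begin{proof}
The difference $\xi_{k+\alpha}-\xi_k$ is a sum of at most $n$ terms $d_l\xi_{k+\beta}$, with $l$ and $\beta\in V$ independent of $k$. In each resulting product we replace the factor $\xi_k$ by $\xi_{k+\beta}$, at a cost $O(E_k)$. It remains to estimate sums
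$$
\delta^n\sum_{k\in K^\circ}c_k\,(\xi^id_l\xi^j)_{k+\beta},
$$
where $c_k$ is an entry of $B(\gamma_k)$ and superscripts denote components. We have
$$
d_l\xi^j=d_j\xi^l,\qquad d_l(\xi^i\xi^j)=\xi^id_l\xi^j+\xi^jd_l\xi^i+d_l\xi^i\,d_l\xi^j .
$$
Hence, at the index $k+\beta$,
$$
2\xi^id_l\xi^j=d_l(\xi^i\xi^j)+d_j(\xi^i\xi^l)-d_i(\xi^j\xi^l)+O(E_k).
$$
We sum each of the three differences by parts. For adjacent $k,k'\in K^\circ$, \eqref{sandwich} gives $|c_k-c_{k'}|\le C(\mu_k+\mu_{k'})$. So the interior terms are $O(E_k)$, by \eqref{loc}. The boundary terms are $O(N_k)$ with $k\in\partial K$. The conclusion follows from \eqref{sum}.
\end{proof}

\begin{proposition}\label{energy}
We have $a(v,v)=a_0(U,U)+O(\E)$.
\end{proposition}

\begin{proof}
By \eqref{L2} and Lemma~\ref{mass} with $\zeta=u^2$, we have $\int_\Omega v^2=\int_\omega pU^2+O(\E)$. We shall show that both gradient terms equal $\mathcal A+O(\E)$, where
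$$
\mathcal A=\delta^n\sum_{k\in K^\circ}\xi_k\cdot A(\gamma_k)\xi_k .
$$
By \eqref{strip}, only the cubes $Q_k$ with $k\in K^\circ$ need to be considered.

Let $\bar P_\alpha$ be the mean of $P_\alpha$ on $(0,1)^n$. Since $|A(x)-A(\gamma_k)|\le C\mu_k$ on $Q_k$, \eqref{gradU} gives
$$
\delta^{-n}\int_{Q_k}A\nabla U\cdot\nabla U=\xi_k\cdot A(\gamma_k)\xi_k+2\sum_\alpha\xi_k\cdot A(\gamma_k)\bar P_\alpha(\xi_{k+\alpha}-\xi_k)+O(E_k).
$$
By Lemma~\ref{null}, $\int_\omega A\nabla U\cdot\nabla U=\mathcal A+O(\E)$.

For $v$ we expand $|\Sigma+\rho|^2$ in $W_k$. The terms $|\rho|^2$ contribute $O(\E)$ in total, by \eqref{rho2}. For the cross term, \eqref{rho1}--\eqref{Sk} give
$$
\int_{W_k}\Sigma\cdot\rho=\int_{Y(\gamma_k)}S_k\cdot\rho+O(E_k)=\sum_\alpha\xi_k\cdot B_\alpha(\gamma_k)(\xi_{k+\alpha}-\xi_k)+O(E_k),
$$
where $B_\alpha(g)=\int_{Y(g)}\sigma(g)^TH_\alpha(g)$. By Corollary~\ref{lip} and Lemma~\ref{null}, these terms also contribute $O(\E)$.

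Finally, put $\Sigma_\alpha=\sigma(g_{k+\alpha})\xi_{k+\alpha}$. Then
$$
|\Sigma|^2=\sum_\alpha\psi_\alpha|\Sigma_\alpha|^2-\frac12\sum_{\alpha,\beta}\psi_\alpha\psi_\beta|\Sigma_\alpha-\Sigma_\beta|^2 .
$$
We apply \eqref{Sk} to the second sum, and \eqref{p1} in $Y(g_{k+\alpha})\setminus W_k$ to the first. This gives
$$
\int_{W_k}|\Sigma|^2=\sum_\alpha\int_{Y(g_{k+\alpha})}\psi_\alpha\,|\sigma(g_{k+\alpha})\xi_{k+\alpha}|^2+O(E_k).
$$
Sum over $k\in K^\circ$ and group the terms with the same $k'=k+\alpha$. If $k'\in K\setminus\partial K$, every $\alpha\in V$ occurs, and these terms add up to
$$
\xi_{k'}\cdot A(g_{k'})\xi_{k'}=\xi_{k'}\cdot A(\gamma_{k'})\xi_{k'}+O(E_{k'}).
$$
If $k'\in\partial K$, they are $O(N_{k'})$. By \eqref{sum}, $\int_\Omega|\nabla_\eps v|^2=\mathcal A+O(\E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The second estimate in \eqref{mainest} follows from Proposition~\ref{H1} and \eqref{Etau}. For the first, \eqref{VFP} and \eqref{LIM} give
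\begin{align*}
(f,w)&=2(f,v)-a(v,v)+a(w-v,w-v),\\
(f,u)&=2(f,U)-a_0(U,U)+a_0(u-U,u-U).
\end{align*}
We subtract, and use \eqref{L2}, \eqref{Uu} and Propositions~\ref{H1} and~\ref{energy}. The result is
$$
|(f,w-u)|\le C\E\le C\tau\|f\|^2 .
$$
Let $\iota:(H^1(\omega),a_0)\to L^2(\Omega)$ be the inclusion, so that $u=\iota\iota^*f$. The operator $f\mapsto w-u$ is thus symmetric in $L^2(\Omega)$, and its norm is the supremum of $|(f,w-u)|$ over $\|f\|=1$. This proves \eqref{mainest}.

By the min-max principle, $(1+\lambda_j(R))^{-1}$ is within $C\tau$ of the $j$th positive eigenvalue of $\iota\iota^*$. That is also the $j$th eigenvalue of $\iota^*\iota$, namely the $j$th max-min value of $\int_\omega G_\delta\zeta^2/a_0(\zeta,\zeta)$. By Lemma~\ref{mass} and the embedding $H^1\subset L^s$, replacing $G_\delta$ by $p$ changes this quotient by at most $C\tau$. This proves \eqref{eig}.
\end{proof}

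\section{The general case in the plane}\label{general}

\begin{proof}[Proof of Theorem~\ref{main2}]
We proceed in three steps.

\medskip\noindent{\bf (a). Estimates for the potential.}
Test functions depending only on $x$ in \eqref{Psi} give
\begin{equation}\label{unit}
\int_0^{g_\eps(x)}\partial_x\Psi\,dz=1\quad\text{for a.e. }x.
\end{equation}
Hence $\varrho\ge1/G_1$ and $r_\eps\le G_1$. By the Cauchy--Schwarz inequality and \eqref{vert},
\begin{equation}\label{psivert}
|\bar\Psi'|^2\le\varrho/G_0,\qquad\int_0^{g_\eps(x)}|\Psi-\bar\Psi|^2dz\le G_1^2\eps^2\varrho(x).
\end{equation}
For a Lipschitz function $\mu$ on $[0,1]$, let
$$
T\mu=\mu\,(\Psi-\bar\Psi)+\int_0^x\mu\bar\Psi' .
$$
Then $T\mu\in H^1(\Omega)$, and
\begin{equation}\label{T}
\nabla_\eps T\mu=\mu\nabla_\eps\Psi+\mu'(\Psi-\bar\Psi)e_1,\qquad\overline{T\mu}=\int_0^x\mu\bar\Psi' .
\end{equation}
Taking $\varphi=T\mu$ in \eqref{Psi} and using \eqref{psivert}, we find
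\begin{equation}\label{weight}
\Big|\int_0^1\mu\,(\varrho-\bar\Psi')\Big|\le G_1\eps\int_0^1|\mu'|\varrho .
\end{equation}
For $\mu=\exp(-|x-x_0|/(2G_1\eps))$ this gives
$$
\frac12\int_0^1\mu\varrho\le\int_0^1\mu|\bar\Psi'|\le C\eps^{1/2}\Big(\int_0^1\mu\varrho\Big)^{1/2}.
$$
Since $x_0$ is arbitrary and $\eps/2\le|J|\le\eps$, every interval of the partition satisfies
\begin{equation}\label{local}
\int_J\big(\varrho+|\bar\Psi'|\big)\le C\eps .
\end{equation}
In particular $r_\eps\ge C^{-1}$.

Let $\Theta(x)=\int_0^x(\bar\Psi'-1/r_\eps)$. Given $x\in J$, apply \eqref{weight} to the continuous function $\mu$ which is $1$ to the left of $J$, $0$ to its right, and affine on $J$. With \eqref{reps} and \eqref{local} we obtain
\begin{equation}\label{Theta}
|\Theta(x)|\le C\eps .
\end{equation}

\medskip\noindent{\bf (b). The error estimate.}
Assume $\|f\|=1$. The flux $j_0=r_\eps u'$ lies in $H^1_0(0,1)$, and $\|j_0'\|=\|g_\eps u-\hat f\|\le C$. Let $j$ be its piecewise affine interpolant on the partition. On each $J$, the derivative $j'$ is constant and $|j-j_0|^2\le\eps\int_J|j_0'|^2$. So \eqref{local} gives
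\begin{equation}\label{j}
\|j\|_{H^1(0,1)}^2+\int_0^1|j'|^2\varrho\le C,\qquad\int_0^1|j-j_0|^2(1+\varrho)\le C\eps^2 .
\end{equation}
Put $v=u(0)+Tj$. Then
$$
v-u=j(\Psi-\bar\Psi)+j\Theta-\int_0^xj'\Theta+\int_0^x\frac{j-j_0}{r_\eps}.
$$
From \eqref{psivert}, \eqref{T} and \eqref{local}--\eqref{j} we get
\begin{equation}\label{v2}
\|v-u\|+\|\nabla_\eps v-j\nabla_\eps\Psi\|\le C\eps .
\end{equation}

Let $\|\varphi\|_{H^1_\eps}=1$. We test \eqref{Psi} with $j\varphi$, recalling that $j(0)=j(1)=0$. Then \eqref{vert}, \eqref{unit} and \eqref{j} give
$$
\int_\Omega j\nabla_\eps\Psi\cdot\nabla_\eps\varphi=-\int_\Omega j'\varphi\,\partial_x\Psi=-\int_0^1j'\bar\varphi+O(\eps)=\int_0^1r_\eps u'\bar\varphi'+O(\eps).
$$
Also $\int_\Omega(v-f)\varphi=\int_0^1(g_\eps u-\hat f)\bar\varphi+O(\eps)$. By \eqref{v2} and the equation for $u$, it follows that $a(v-w,\varphi)=O(\eps)$. Thus $\|w-v\|_{H^1_\eps}\le C\eps$, and \eqref{est2} follows from \eqref{j} and \eqref{v2}.

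\medskip\noindent{\bf (c). The convergence criterion.}
Suppose that $g_\eps\rightharpoonup p$ and $1/r_\eps\rightharpoonup1/r$. Take any sequence $\eps\to0$ and data with $\|f^\eps\|\le1$. The functions $u^\eps=u[r_\eps,g_\eps]$ and $j^\eps=r_\eps(u^\eps)'$ are bounded in $H^1(0,1)$. Along a subsequence they converge uniformly, and $\hat f^\eps\rightharpoonup F$ in $L^2(0,1)$. We pass to the limit in
$$
(u^\eps)'=j^\eps/r_\eps,\qquad(j^\eps)'=g_\eps u^\eps-\hat f^\eps,\qquad j^\eps(0)=j^\eps(1)=0.
$$
The limit of $u^\eps$ solves \eqref{APlimit} with right-hand side $F$. By compactness, the functions $u[r,p]$ with data $\hat f^\eps$ converge in $L^2$ to the same solution. With \eqref{est2}, this proves sufficiency.

Conversely, assume the convergence in the statement. Let $g_\eps\rightharpoonup p_*$ and $1/r_\eps\rightharpoonup1/r_*$ along a subsequence. Take $f=F(x)/g_\eps(x)$ with $F\in L^2(0,1)$. By the first part, the pairs $(r,p)$ and $(r_*,p_*)$ give the same solution $u$ for every $F$. For $F=p$ this solution is $1$, whence $p_*=p$. Then
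$$
ru'=\int_0^x(pu-F)=r_*u'
$$
for every $F$. Choosing $F$ so that $ru'=x(1-x)$, we obtain $r_*=r$. So the whole families converge.
\end{proof}

\appendix
\section{Optimality of the rates}

In this appendix the constants may depend on the example. We first show that, in the resonant case, no function of $x$ alone approximates $w$ to an order better than $\eps$.

\begin{proposition}
Let $\delta=\eps$ and $G(x,y)=g(y)$, where $g\in\cG$ is not almost everywhere constant. There is $c>0$ such that, for every small $\eps$, some $f\ne0$ satisfies
$$
\inf_{\zeta\in L^2(\omega)}\|w-\zeta\|_{L^2(\Omega)}\ge c\,\eps\|f\| .
$$
\end{proposition}

\begin{proof}
Here $A$ and $p$ are constant. Fix $0\ne u\in C_0^\infty(\omega)$ and put $f=(pu-\operatorname{div}A\nabla u)/G_\eps$. Then $u$ solves \eqref{LIM}, and $\|f\|$ is bounded.

Let $\Pi$ subtract from a function its mean on each vertical segment. The infimum in the statement is $\|\Pi w\|$. By \eqref{vert} and Theorem~\ref{main},
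$$
\|\Pi(w-v)\|\le C\eps\|w-v\|_{H^1_\eps}\le C\eps^{3/2}.
$$
Moreover $\Pi v=\eps(\Pi\chi)(x/\eps,z)\sum_k\phi_k\xi_k$, and $\sum_k\phi_k\xi_k\to\nabla u$ uniformly. Hence
$$
\eps^{-2}\|\Pi v\|^2\longrightarrow\int_\omega\|(\Pi\chi)\nabla u(x)\|^2_{L^2(Y(g))}dx .
$$
Suppose this limit is zero. The values of $\nabla u$ span $\R^n$, so $\chi$ does not depend on $z$. Being harmonic in $\T^n\times(0,G_0)$, it is constant. Then \eqref{AUX} gives $\int_{\T^n}g\nabla\zeta=0$ for every smooth $\zeta(y)$. So $g$ is almost everywhere constant, which is a contradiction.
\end{proof}

The next examples show that $\eps$ and $\delta$ are both needed in Corollary~\ref{cor} ii), whatever their ratio. They also show that the exponent in i) is sharp, and that the continuity assumption in iii) cannot be dropped.

\begin{proposition}
Let $\omega=(0,1)$, and let $\Delta$ be the norm of $f\mapsto w-u$ in $L^2(\Omega)$.
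\begin{itemize}
\item[i)] If $G=1$ for $x\le\frac12$ and $G=2$ for $x>\frac12$, then $\Delta\ge c\eps$ for all $\delta$ and all $\eps<\frac12$.
\item[ii)] If $G=2+\cos2\pi y$, then $\Delta\ge c\delta$ for all $\eps$ and all $\delta$ with $\delta^{-1}\in\mathbb N+\frac14$.
\item[iii)] For $0<\theta<1$ there is a profile, of class $C^\theta$ in $x$ and smooth in $y$, with $\Delta\ge c\eps^\theta$ for $\eps=\delta=2^{-j}$, $j\ge1$.
\item[iv)] There is a profile satisfying {\rm(H)} with $\Delta\ge c$ for $\eps=\delta=1/j$, $j\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
i) Here $A=p=G$. Fix $u$ with $Gu'=x(1-x)$, and let $f=u-(Gu')'/G$. Then $u$ solves \eqref{LIM} and $a(u,u)=(f,u)$. Hence $(f,w-u)=\|w-u\|^2_{H^1_\eps}$. The function $\varphi=(z-1)_+(\frac12+\eps-x)_+$ satisfies $\|\varphi\|_{H^1_\eps}^2\le3\eps$. An integration by parts in $x$ gives
$$
a(w-u,\varphi)=\frac\eps2\,u'(\tfrac12+)=\frac\eps{16}.
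$$
Therefore $(f,w-u)\ge c\eps$.

In the remaining cases we take $f=1$, so that $w=1$. The test function $\zeta=1$ in \eqref{LIM} gives $\int_0^1p(u-1)=\int_0^1(G_\delta-p)$. Hence
$$
\Delta\ge c\,\Big|\int_0^1(G_\delta-p)\,dx\Big| .
$$
In case ii) this integral equals $\delta/(2\pi)$.

For iii), take $G=2+b(x)\cos2\pi y$ with the Weierstrass function
$$
b(x)=(2^\theta-1)\sum_{i\ge1}2^{-i\theta}\cos(2\pi2^ix).
$$
It is of class $C^\theta$, and $|b|\le1$. For $\delta=2^{-j}$ the integral equals $\frac12(2^\theta-1)\delta^\theta$.

For iv), let $O\subset(0,1)\times\T$ be an open set of measure less than $\frac12$ which contains all the curves $y=jx$, $j\ge1$. Take $G=1+\mathbf 1_O$. Then $G_{1/j}\equiv2$, whereas $\int_0^1p<\frac32$.
\end{proof}

\end{document}
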